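\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\ba}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\LL}{\mathrm L}
\newcommand{\HH}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Sharp decay with very weak confinement]{Sharp decay and self-similarity for kinetic equations with very weak confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear kinetic equations with a Fokker-Planck or scattering collision operator and a potential that behaves like $\gamma\log|x|$ with $\gamma\le d$. For $\gamma<d$ we determine the $\LL^2$ decay of every nonnegative solution, up to constants and with no moment assumption. A spatial moment of order $\max\{0,\gamma/2\}$ gives the optimal rate and a self-similar profile, and for $\gamma>0$ lower moments give no rate at all. The singular potential $\gamma\log|x|$ is allowed, and the decay is logarithmic in the critical case $\gamma=d$.
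\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We are interested in how fast the solutions of a linear kinetic equation vanish when the external potential is too weak to retain the mass. The equation is
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf-\nabla_xV\cdot\nabla_vf=\op Lf\,,\qquad f(0,\cdot,\cdot)=f_0\,,
\end{equation}
on $\R^d\times\R^d$. With $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$, the collision operator is either
\begin{enumerate}
\item[(a)] the Fokker-Planck operator $\op Lf=\nabla_v\cdot(\nabla_vf+v\,f)$, or
\item[(b)] a scattering operator $\op Lf(v)=\int_{\R^d}\sigma(v,v')\big(f(v')M(v)-f(v)M(v')\big)dv'$, where $\sigma$ is measurable, $1\le\sigma\le\overline\sigma<\infty$, and $\int_{\R^d}\big(\sigma(v,v')-\sigma(v',v)\big)M(v')\,dv'=0$ for all $v$.
\end{enumerate}
We write $\cM=M\,e^{-V}$, $d\mu=e^{-V}dx$ and $\cH=\LL^2(\cM^{-1}dx\,dv)$. The model potentials are
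\[
V_1(x)=\gamma\log|x|\quad\text{and}\quad V_2(x)=\gamma\log\ba x\,,\qquad\ba x=\sqrt{1+|x|^2}\,.
\]
Bouin, Dolbeault and Schmeiser proved in~\cite[Theorem~1.4]{BDS} that $\|f(t)\|_\cH^2\le C\,(1+t)^{-(d-\gamma)/2}$ if $V=V_2$, $0\le\gamma<d$, and $f_0\in\cH$ has moments of order $k>\max\{2,\gamma/2\}$ in both $x$ and $v$. They left open the optimality of this rate and the case $V=V_1$. We answer both questions, find the exact moment threshold, and identify the leading order term of the solution.

\medskip Our first result does not depend on the form of the potential. We call $V$ \emph{admissible} if $d\ge1$ and $V$ is smooth with bounded gradient, or if $V=V_1$ with $d\ge2$ and $\gamma<d$. For $R\ge1$, let $\cQ_R$ be the family of the cubes $R\,(j+[0,1)^d)$, $j\in\Z^d$, and let
\[
\op N_R[f]:=\Bigg(\sum_{Q\in\cQ_R}\frac1{\mu(Q)}\Big(\iint_{Q\times\R^d}|f|\,dx\,dv\Big)^2\Bigg)^{1/2}.
\]
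This is the norm in $\cH$ of the function obtained by putting the mass of $|f|$ at equilibrium in each cube. The measure $\mu$ is \emph{doubling} if $\mu(B(x,2R))\le C\,\mu(B(x,R))$ for all $x$ and $R>0$. We also consider the \emph{Nash type inequality}
\begin{equation}\label{Nash}
\|\phi\|_{\LL^2(\mu)}\le C\,\big(\op N_R[\phi\,\cM]+R\,\|\nabla\phi\|_{\LL^2(\mu)}\big)\qquad\forall\,R\ge1\,,\ \phi\in C_c^\infty(\R^d)\,.
\end{equation}

\begin{theorem}\label{thm:two}
Let $V$ be admissible and $\mu$ be doubling. If~\eqref{Nash} holds, then for any $p>0$ there is a constant $C$ such that, for all $f_0\in\cH$ and $t\ge0$, with $R=\sqrt{1+t}$,
\begin{align}
\|f(t)\|_\cH&\le C\,\big(\op N_R[f_0]+R^{-p}\,\|f_0\|_\cH\big)\,,\label{upper}\\
\op N_R[f_0]&\le C\,\big(\|f(t)\|_\cH+R^{-p}\,\|f_0\|_\cH\big)\quad\text{if }f_0\ge0\,.\label{lower}
\end{align}
Conversely, if~\eqref{upper} holds for some $p>0$, then~\eqref{Nash} holds.
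\end{theorem}

A doubling measure has polynomial growth, so the remainders are negligible for large $p$. Hence $\|f(t)\|_\cH\asymp\op N_R[f_0]$ for large $t$ and \emph{every} nonnegative $f_0\in\cH$, where $\asymp$ means that the ratio lies between two positive constants.

We call $V$ \emph{logarithmic} if $V=V_1$ with $d\ge2$ and $\gamma<d$, or if $V=V_2+W$ with $d\ge1$, $\gamma\le d$, and $W$ a smooth function such that $W$ and $\nabla W$ tend to $0$ at infinity. Negative values of $\gamma$ are allowed. For $\gamma<d$, Theorem~\ref{thm:two} applies to these potentials and gives, for $f_0\ge0$ and large $t$,
\[
\|f(t)\|_\cH^2\asymp t^{-\frac{d-\gamma}2}\sum_{j\in\Z^d}\ba j^\gamma\Big(\iint_{R\,(j+[0,1)^d)\times\R^d}f_0\,dx\,dv\Big)^2.
\]
Let $B_R=B(0,R)$ and $\Theta(t):=\mu(B_{\sqrt{1+t}})$. Then $\Theta(t)\asymp(1+t)^{(d-\gamma)/2}$ if $\gamma<d$, and $\Theta(t)\asymp\log(2+t)$ if $\gamma=d$.

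\begin{theorem}\label{thm:log}
Let $V$ be logarithmic and $k_\star=\max\{0,\gamma/2\}$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that any solution of~\eqref{eq:kin} satisfies
\[
\forall\,t\ge0\,,\quad\|f(t)\|_\cH^2\le\frac C{\Theta(t)}\,\Big(\|f_0\|_\cH+\|\ba x^{k_\star}f_0\|_{\LL^1}\Big)^2.
\]
\item[(ii)] If $f_0\in\cH$ is nonnegative and not zero, then $\liminf_{t\to\infty}\Theta(t)\,\|f(t)\|_\cH^2>0$.
\item[(iii)] Let $\gamma>0$ and let $\eta(t)>0$ tend to $0$ as $t\to\infty$. There is a nonnegative $f_0\in\cH$ such that $\ba x^k\ba v^\ell f_0\in\LL^1$ for all $k<\gamma/2$ and all $\ell$, and $\limsup_{t\to\infty}\|f(t)\|_\cH/\eta(t)=\infty$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:two} and~\ref{thm:log} are proved in Sections~\ref{Sec:two} and~\ref{Sec:log}. We turn to \emph{intermediate asymptotics}. Let $m=\iint f_0\,dx\,dv$. Define the diffusion matrix $\op D=\int v\otimes\chi\,M\,dv$, where $\op L(\chi M)=-\,v\,M$ and $\int\chi M\,dv=0$. Its symmetric part is positive definite. It is symmetric if $\sigma$ is symmetric, and $\op D=\op{Id}$ in case~(a) or if $\sigma\equiv1$.

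\begin{theorem}\label{thm:IA}
Let $V$ be logarithmic, with $\gamma>-1$ if $d=1$. There is a function $F\ge0$, depending only on $d$, $\gamma$ and $\op L$, with the following property. Let
\[
f_\star(t,x,v)=Z(t)^{-1}\,F\big(x/\sqrt t\big)\,\cM(x,v)\,,
\]
where $Z(t)$ normalizes the mass to $1$. Then $\|f(t)-m\,f_\star(t)\|_{\LL^1}\to0$ for any $f_0\in\LL^1$, and
\[
\lim_{t\to\infty}\Theta(t)\,\|f(t)-m\,f_\star(t)\|_\cH^2=0\quad\text{if }f_0\in\cH\text{ and }\ba x^{k_\star}f_0\in\LL^1.
\]
One can take $F(\xi)=\exp(-\frac14\,\xi\cdot\op D^{-1}\xi)$ if $\gamma<d$ and $\op D$ is symmetric, and $F(\xi)=e^{-|\xi|^2/4}$ if $\gamma=d$.
\end{theorem}

In particular, for data as in the last limit with $m\neq0$,
\[
\|f(t)\|_\cH^2\sim\frac{2\,m^2\,(8\,t)^{-\frac{d-\gamma}2}}{|\mathbb S^{d-1}|\,\Gamma\big(\frac{d-\gamma}2\big)}\quad\text{if }\gamma<d\,,\ \op D=\op{Id}\,,\qquad\|f(t)\|_\cH^2\sim\frac{2\,m^2}{|\mathbb S^{d-1}|\,\log t}\quad\text{if }\gamma=d\,.
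\]
For the two standard collision operators we also find the exact order of the error.

\begin{theorem}\label{thm:rate}
Let $0<\gamma<d$, and let $\op L$ be the Fokker-Planck operator or the scattering operator with $\sigma\equiv1$. Let either $V=V_1$, $d\ge2$ and $\kappa=1$, or $V=V_2$ and $\kappa=\min\{1,d-\gamma\}$. Then, with $k=\max\{1,\gamma/2\}$,
\[
\forall\,t\ge1\,,\quad\|f(t)-m\,f_\star(t)\|_\cH\le C\,t^{-\frac{d-\gamma}4-\frac\kappa2}\,\big(\|f_0\|_\cH+\|\ba x^kf_0\|_{\LL^1}\big)\,.
\]
If $m\neq0$, the left hand side is never $o\big(t^{-\frac{d-\gamma}4-\frac\kappa2}\big)$.
\end{theorem}

Theorem~\ref{thm:IA} is proved in Section~\ref{Sec:critical} for $\gamma=d$ and in Section~\ref{Sec:IA} for $\gamma<d$, together with Theorem~\ref{thm:rate}. The constant in Theorem~\ref{thm:rate} comes from a compactness argument and is not explicit, and we obtain no rate of convergence to the profile for a general $\sigma$. In dimension one we do not treat $V_1$, for which the characteristics either hit the singularity or never cross it. We do not identify the profile when $d=1$ and $\gamma\le-1$, where the limiting diffusion does not cross the origin.

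\medskip Let us review earlier results. The proof in~\cite{BDS} combines the $\LL^2$ hypocoercivity method of~\cite{DMS} with moment bounds and Caffarelli-Kohn-Nirenberg inequalities. It extends~\cite{BDMMS}, where $V=0$. The rates obtained in this way are classified in~\cite{BDZ}; they are upper bounds, and $\gamma=d$ is not covered. For $V=0$, Ca\~nizo, Mischler and Tassi~\cite{CMT} proved self-similar asymptotics with rates for BGK and Fokker-Planck type operators, using explicit representations of the solution. They ask for a proof under structural assumptions on $\op L$, which Theorem~\ref{thm:IA} provides for the class~(b).

For the Fokker-Planck operator and a bounded potential, Gaddy~\cite{Gaddy} gives Gaussian upper bounds. For potentials that decay fast enough, the local expansion $f(t)\approx(4\pi t)^{-d/2}\,m\,\cM$ is obtained by scattering theory in~\cite{Wang,NW,PWZ} for $d=3$, $d=1$ and $d\ge4$, and the case $d=2$ is left open in~\cite{PWZ}. Theorem~\ref{thm:IA} with $\gamma=0$, applied at time $t/2$ to the equation and to its adjoint, gives this leading term in any dimension, in the weak sense and without a rate. Hypocoercivity with repulsive singularities and an integrable Gibbs state is studied in~\cite{CHSG}.

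We replace the Lyapunov functional of~\cite{DMS} by local space-time Poincar\'e inequalities, which go back to~\cite{AAMN}; see also~\cite{BSWW}. They are combined with Nash's method~\cite{Nash} and with weighted $\LL^2$ estimates of Davies-Gaffney type~\cite{Davies}, as is done in~\cite{Gaddy} for a bounded potential. The role of volume doubling is familiar from heat kernel bounds on manifolds~\cite{Grigoryan,SC}. The singularity of $V_1$ is handled by a chain of Whitney type, as in~\cite{Jerison}. Section~\ref{Sec:IA} uses the classical method of rescaled solutions (see~\cite{Vazquez}), a diffusion limit in the spirit of~\cite{DGP}, and a blow-up argument modelled on~\cite{Simon}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-sided decay estimates for the kinetic equation}\label{Sec:two}

Throughout this section $V$ is admissible. We first estimate solutions that start near a given point, and then sum over the starting points.

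\subsection{Notations and basic identities}\label{Sec:notations}

Let $d\pi=\cM\,dx\,dv$. We denote by $\ba{\cdot,\cdot}$ and $\|\cdot\|$ the scalar product and the norm of $\LL^2(\pi)$, and by $\|\cdot\|_1$ the norm of $\LL^1(\pi)$. Functions of $x$ are regarded as functions of $(x,v)$, and $\nabla$ stands for $\nabla_x$. The function $h=f/\cM$ satisfies $\|h\|=\|f\|_\cH$, has mass $m=\int h\,d\pi$, and solves
\begin{equation}\label{eq:h}
\partial_th+\op Th=\cL h\,,\qquad\op T=v\cdot\nabla-\nabla V\cdot\nabla_v\,.
\end{equation}
Here $\cL=\Delta_v-v\cdot\nabla_v$ in case~(a). In case~(b), $\cL h=\op Kh-(\op K1)\,h$ with $\op Kh=\int\sigma(\cdot,v')\,h(v')\,M(v')\,dv'$. We set
\[
\Pi h=\int_{\R^d}h\,M\,dv\,,\qquad h^\perp=h-\Pi h\,,\qquad|h|_R=\op N_R[h\,\cM]\,.
\]
Then $|\cdot|_R$ is a norm and $|h|_R\le\|h\|$. In particular,~\eqref{Nash} extends to the completion $\HH^1(\mu)$ of $C_c^\infty(\R^d)$. We fix a smooth even function $\theta$, nonincreasing on $\R^+$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and we write $\theta_\rho(x)=\theta(|x|/\rho)$.

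The solution is $h(t)=\op S_th_0$, where $\op S_t$ is a semigroup of contractions of $\LL^1(\pi)$ and $\LL^2(\pi)$ that preserves positivity and mass; see Appendix~\ref{App:B}. We have $-\,\Pi(h\,\cL h)\ge\Pi\big((h^\perp)^2\big)$. This is the Gaussian Poincar\'e inequality in case~(a), while in case~(b) the left hand side equals $\frac12\iint\sigma\,(h(v)-h(v'))^2M(v)M(v')\,dv\,dv'$. For $s\le t$, $\varphi\in C_c^\infty(\R^d)$ and $\psi=\psi(x)$ bounded and Lipschitz, we have
\begin{gather}
\|h(t)\|^2+2\int_s^t\|h^\perp\|^2\,d\tau\le\|h(s)\|^2,\label{energy}\\
\frac d{dt}\ba{h,\varphi}=\ba{h^\perp,v\cdot\nabla\varphi}\,,\label{mass}\\
\frac12\,\frac d{dt}\|\psi\,h\|^2=\ba{\psi^2h,\cL h}+\int h^2\,\psi\,v\cdot\nabla\psi\,d\pi\,.\label{weighted}
\end{gather}
In case~(a), the right hand side of~\eqref{weighted} means $-\,\|\psi\,\nabla_vh\|^2+2\,\ba{h\,\nabla\psi,\psi\,\nabla_vh}$. In case~(b), we use~\eqref{weighted} only when the last integrand is integrable. From~\eqref{energy} and~\eqref{mass} with $h_0=\varphi$, we get
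\begin{equation}\label{slow}
\|\varphi\|\le\|\op S_t\varphi\|+\sqrt t\,\|\nabla\varphi\|\,.
\end{equation}

\subsection{A macroscopic approximation of the solution}

\begin{lemma}\label{lem:macro}
Let $h$ solve~\eqref{eq:h} and let $I\subset\R^+$ be an interval of length $1$. There is a smooth function $\phi\in\HH^1(\mu)$ such that
\[
\int_I\|h(t)-\phi\|^2\,dt+\|\nabla\phi\|^2\le C\int_I\|h^\perp(t)\|^2\,dt\,.
\]
Consequently, for any $T\ge1$, there are $s\in[0,T]$ and $\phi\in\HH^1(\mu)$ such that
\begin{equation}\label{goodtime}
\|h(s)-\phi\|^2+\|\nabla\phi\|^2\le\frac CT\,\big(\|h(0)\|^2-\|h(T)\|^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\Pi h$, $j=\Pi(v\,h)$ and $P=\Pi\big((v\otimes v-\op{Id})\,h\big)$. Where $V$ is smooth,~\eqref{eq:h} gives
\[
\partial_tu=-\,\nabla\cdot j+\nabla V\cdot j\,,\qquad\nabla u=-\,\partial_tj-\nabla\cdot P+P\,\nabla V+\Pi(v\,\cL h)
\]
in the sense of distributions. The quantities $|j|^2$, $|P|^2$ and $|\Pi(v\,\cL h)|^2$ are bounded by $C\,\Pi\big((h^\perp)^2\big)$. On a bounded connected Lipschitz domain $\Omega\subset\R^{1+d}$, the Lions-Ne\v cas inequality~\cite{Necas} states that $\inf_{c\in\R}\|u-c\|_{\LL^2(\Omega)}\le C_\Omega\,\|\nabla_{t,x}u\|_{\HH^{-1}(\Omega)}$. Let $J$ be an interval of length $\ell\le1$ and $A$ be a translate of $\ell A'$, where $A'$ is a fixed ball or connected annulus. Assume that $\ell\,|\nabla V|\le C$ on $A$. Then $e^{-V}$ is comparable to a constant on $A$, and by scaling there is $c\in\R$ such that
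\begin{equation}\label{local}
\int_J\|\one_A\,(h-c)\|^2\,dt\le C\int_J\|\one_A\,h^\perp\|^2\,dt\,.
\end{equation}

We claim that~\eqref{local} also holds for $V=V_1$, $J=I$ and $A=B_2$. Let $n=d-\gamma>0$. The annuli $A_i=\{2^{-i-1}<|x|<2^{1-i}\}$, $i\ge0$, are connected because $d\ge2$. Split $I$ into $2^i$ equal intervals and apply~\eqref{local} with $\ell=2^{-i}$. This gives step functions $c_i(t)$, with $c_0$ constant, such that
\[
\int_I\|\one_{A_i}\,(h-c_i(t))\|^2\,dt\le C\,e_i^2\,,\qquad e_i^2:=\int_I\|\one_{A_i}\,h^\perp\|^2\,dt\,.
\]
Since $\mu(A_i\cap A_{i-1})\asymp\mu(A_i)\asymp2^{-in}$, we have $2^{-in/2}\,\|c_i-c_{i-1}\|_{\LL^2(I)}\le C\,(e_i+e_{i-1})$. Therefore
\[
2^{-in/2}\,\|c_i-c_0\|_{\LL^2(I)}\le C\sum_{l\le i}2^{-(i-l)\,n/2}\,e_l\,.
\]
The claim follows, with $c=c_0$, from Young's convolution inequality in $\ell^2$.

Now take a smooth partition of unity $(\varphi_k)$ with uniformly bounded gradients, subordinate to a covering of bounded overlap that consists of $B_2$ and of balls of radius $1/2$ centered outside $B_1$. On each of these balls,~\eqref{local} holds with $J=I$ and some constant $b_k$. Let $\phi=\sum b_k\,\varphi_k$. Since $h-\phi=\sum(h-b_k)\,\varphi_k$ and $\nabla\phi=\sum(b_k-h)\,\nabla\varphi_k$, the first estimate follows by summation. For~\eqref{goodtime}, use~\eqref{energy} and choose the best of $\lfloor T\rfloor$ disjoint unit intervals.
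\end{proof}

\subsection{Moment estimates}

In case~(b), a fast particle can travel far before its first collision, so the weights have to involve the velocity. We define $w=1$ in case~(a), and in case~(b)
\[
w=\ba v\ \text{ if $V$ is smooth}\,,\qquad w=\Big(1+\big(|v|^2+2\,V_1-2\,V_2\big)_+\Big)^{1/2}\ \text{ if }V=V_1\,.
\]

\begin{lemma}\label{lem:velocity}
For any $q\ge1$, there is a constant $C$ such that, for all $t\ge0$,
\begin{equation}\label{velocity}
\|w^q\,\op S_th_0\|\le C\,\big(e^{-t/2}\,\|w^qh_0\|+\|h_0\|\big)\,,\qquad\|\op S_th_0\|\le e^{-t}\,\|h_0\|+C\,\|w^{-q}h_0\|\,,
\end{equation}
and $\|w^q\,\one_Q\|^2\le C\,\mu(Q)$ for any cube $Q$ of side at least $1$.
\end{lemma}

\begin{proof}
Only case~(b) requires a proof. Let $Z_s=(X_s,\dot X_s)$ be the Hamiltonian flow, which preserves $\pi$. We first check that, for some function $b(x)\ge1$ and almost every $z=(x,v)$,
\begin{equation}\label{flow}
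w(z)\le C\,(1+s)\,w(Z_{-s}z)\quad\forall\,s\ge0\,,\qquad w\le b\,\ba v\,,\qquad\int_0^\infty e^{-s/2}\,b(X_{-s}z)^{2q}\,ds\le C\,.
\end{equation}
For smooth $V$, this holds with $b=1$. For $V=V_1$, let $\beta=|2\,V_1-2\,V_2|^{1/2}$. Then $|v|\le w+\beta$ and $\beta\,|\nabla V_2|$ is bounded, so that $|\op T(w^2)|\le2\,|v|\,|\nabla V_2|\le C\,w$. This proves the first bound. If $\gamma\ge0$, we take $b=1$. If $\gamma<0$, we take $b=1+\beta$ and note that $\frac{d^2}{ds^2}|X_s|^2=2\,|\dot X_s|^2-2\,\gamma\ge2\,|\gamma|$. Hence $|X_s|^2\ge|\gamma|\,(s-s_0)^2$ for some $s_0$, and the last bound follows from $b^2\le C\,(1+\log_+\frac1{|x|})$. The estimate on $\|w^q\,\one_Q\|$ follows from $w\le b\,\ba v$.

Let $\op U_t$ be the semigroup generated by $-\,\op T-\op K1$. Since $|\op U_tg|\le e^{-t}\,|g|\circ Z_{-t}$, we have $\|\op U_th_0\|\le e^{-t}\,\|h_0\|$ and $\|w^q\,\op U_th_0\|\le C\,e^{-t/2}\,\|w^qh_0\|$. Moreover, $(\op S_t-\op U_t)h_0=\int_0^t\op U_s\op Kh(t-s)\,ds$ and $|\op Kh|\le\overline\sigma\,\Pi|h|$. By~\eqref{flow} and the Cauchy-Schwarz inequality in $s$,
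\[
\big|w^q\,(\op S_t-\op U_t)h_0\big|^2\le C\int_0^te^{-s}\,\big(\ba v^q\,\Pi|h(t-s)|\big)^2\circ Z_{-s}\,ds\,.
\]
Integration against $\pi$ gives $\|w^q\,(\op S_t-\op U_t)h_0\|\le C\,\|h_0\|$. After the change $v\mapsto-v$, the adjoints of $\op S_t$ and $\op U_t$ are the semigroups associated with the rate $\sigma(-v',-v)$. By duality, $\|(\op S_t-\op U_t)h_0\|\le C\,\|w^{-q}h_0\|$. This proves~\eqref{velocity}.
\end{proof}

For a given $q\ge1$, and for $y\in\R^d$ and $R\ge1$, we define
\[
\|h\|_{y,R}:=\Big\|\Big(1+\frac{|x-y|+w}R\Big)^q\,h\Big\|\,.
\]
This norm is nonincreasing in $R$.

\begin{lemma}\label{lem:Gaffney}
If $0\le t\le R^2$, then $\|\op S_th_0\|_{y,R}\le C\,\|h_0\|_{y,R}$, with $C$ independent of $y$ and $R$.
\end{lemma}

\begin{proof}
Let $\bar x=(1-1/|x|)_+\,x$ and $\psi=(1+|\bar x-y|/R)^q$. Then
\[
\|h\|_{y,R}\asymp\|\psi\,h\|+R^{-q}\,\|w^qh\|\,,\qquad|\nabla\psi|\le q\,R^{-1}\,\psi^{1-1/q}\,\one_{|x|>1}\,.
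\]
The function $\min\{\psi,N\}$ satisfies the same gradient bound, so we may work with it and let $N\to\infty$ at the end. We claim that
\begin{equation}\label{Gaffney}
\frac d{dt}\|\psi\,h\|^2\le-\,\|\psi\,h^\perp\|^2+C\,R^{-2}\,\|\psi\,h\|^2+C\,R^{-2q}\,\|w^qh\|^2.
\end{equation}
In case~(a), the left hand side is at most $-\,\|\psi\,\nabla_vh\|^2+4\,\|h\,\nabla\psi\|^2$, and~\eqref{Gaffney} follows. In case~(b), we can replace $h^2$ by $2\,h^\perp\,\Pi h+(h^\perp)^2$ in the last term of~\eqref{weighted}, because $\Pi v=0$. The first part contributes at most $\frac14\,\|\psi\,h^\perp\|^2+C\,R^{-2}\,\|\psi\,h\|^2$. For the second part, Young's inequality gives
\[
\psi\,|v|\,|\nabla\psi|\le\tfrac14\,\psi^2+C\,(|v|/R)^{2q}\,\one_{|x|>1}\,,
\]
and $\||v|^q\,\one_{|x|>1}\,h^\perp\|\le C\,\|w^qh\|$ because $|v|\le C\,w$ for $|x|>1$. This proves~\eqref{Gaffney}. We conclude with Gr\"onwall's lemma and~\eqref{velocity}.
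\end{proof}

\subsection{Decay of localized solutions}

The measure $\mu$ is not doubling when $\gamma=d$. To cover this case, we only assume that there are a positive function $\cV$ and constants $C$, $\nu$ such that, for $1\le r\le R$ and $x$, $y\in\R^d$,
\begin{equation}\label{vol}
\cV(x,r)\le C\,\mu(Q)\ \text{ if }x\in Q\in\cQ_r\,,\qquad\cV(y,R)\le C\,\Big(\frac{R+|x-y|}r\Big)^\nu\,\cV(x,r)\,.
\end{equation}
If $\mu$ is doubling, we take $\cV(x,r)=\mu(B(x,r))$.

\begin{proposition}\label{prop:local}
Assume~\eqref{Nash} and~\eqref{vol}, and let $q>1+\nu/2$. Then, for all $y\in\R^d$, $r\ge1$ and $t\ge0$, with $R=\sqrt{r^2+t}$,
\[
\|\op S_th_0\|_{y,R}\le C\,\Big(\cV(y,R)^{-1/2}\,\|h_0\|_1+(r/R)^{q-1}\,\|h_0\|_{y,r}\Big)\,.
\]
\end{proposition}

\begin{proof}
Let $\eps\in(0,1)$ and $\rho\ge1/\eps$. We apply~\eqref{goodtime} to $\op S_tg$ with $T=\rho^2$, and then~\eqref{Nash} to $\phi$ at the scale $\eps\rho$. For some $s\le\rho^2$, we obtain
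\[
\|\op S_{\rho^2}g\|\le\|\op S_sg\|\le C\,|\op S_sg|_{\eps\rho}+C\,\eps\,\|g\|\,.
\]
By Lemma~\ref{lem:Gaffney}, the restriction of $\op S_sg$ to $\{|x-y|>\rho/\eps\}$ has $\LL^2$ norm at most $C\,\eps\,\|g\|_{y,\rho}$. By~\eqref{vol}, the cubes of $\cQ_{\eps\rho}$ that meet $B(y,\rho/\eps)$ have measure at least $c_\eps\,\cV(y,\rho)$. Since $\|\op S_sg\|_1\le\|g\|_1$, it follows that
\[
\|\op S_{\rho^2}g\|\le C\,\eps\,\|g\|_{y,\rho}+C_\eps\,\cV(y,\rho)^{-1/2}\,\|g\|_1\,.
\]
For $\Lambda\ge2$, we have $\|h\|_{y,\Lambda\rho}\le2^q\,(\|h\|+\Lambda^{-q}\,\|h\|_{y,\rho})$. With $\eps=\Lambda^{-q}$ and Lemma~\ref{lem:Gaffney}, we get
\[
\|\op S_{\rho^2}g\|_{y,\Lambda\rho}\le C_0\,\Lambda^{-q}\,\|g\|_{y,\rho}+C_\Lambda\,\cV(y,\rho)^{-1/2}\,\|g\|_1\qquad\forall\,\rho\ge\Lambda^q,
\]
where $C_0$ does not depend on $\Lambda$. We fix $\Lambda=\max\{2,C_0\}$.

Let $r_j=\Lambda^{q+j}\,r$, $t_j=\sum_{0\le i<j}r_i^2\le r_j^2/3$ and $a_j=\|\op S_{t_j}h_0\|_{y,r_j}$. Then
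\[
a_{j+1}\le\Lambda^{1-q}\,a_j+C\,\cV(y,r_j)^{-1/2}\,\|h_0\|_1\,.
\]
For $i\le j$, we have $\cV(y,r_i)^{-1/2}\le C\,\Lambda^{(j-i)\,\nu/2}\,\cV(y,r_j)^{-1/2}$. Since $q-1>\nu/2$, iteration gives
\[
a_j\le\Lambda^{j\,(1-q)}\,\|h_0\|_{y,r}+C\,\cV(y,r_j)^{-1/2}\,\|h_0\|_1\,.
\]
If $R<r_0$, the proposition follows from Lemma~\ref{lem:Gaffney}. Otherwise, choose $j$ with $r_j\le R<r_{j+1}$. Then $t\ge\frac34\,R^2\ge t_j$, and Lemma~\ref{lem:Gaffney} gives $\|\op S_th_0\|_{y,R}\le C\,a_j$, which is the desired bound.
\end{proof}

\subsection{Summation over cubes (proof of Theorem~\ref{thm:two})}

Assume~\eqref{Nash} and~\eqref{vol}. Let $R=\sqrt{1+t}$ and $q>\max\{1+\nu/2,\,2p+d+2\}$. By Lemma~\ref{lem:velocity}, the function $h_0^\sharp=h_0\,\one_{w^2>R}$ satisfies
\begin{equation}\label{fast}
\|\op S_th_0^\sharp\|+|h_0^\sharp|_R\le C\,R^{-p}\,\|h_0\|\,.
\end{equation}
For $Q\in\cQ_R$ with center $y_Q$, let $g_Q=(h_0-h_0^\sharp)\,\one_Q$. Divide $Q$ into at most $(2R)^d$ cubes of side at most~$1$. The restriction $g$ of $g_Q$ to one of them, with center $y$, satisfies $\|g\|_{y,1}\le C\,R^{q/2}\,\|g\|$. We also have $\|\cdot\|_{y,R}\asymp\|\cdot\|_{y_Q,R}$ and $\cV(y,R)\asymp\cV(y_Q,R)$. We apply Proposition~\ref{prop:local} with $r=1$ to each piece and sum. Since $1+(d-q)/2\le-p$, we obtain
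\begin{equation}\label{cube}
\|\op S_tg_Q\|_{y_Q,R}\le C\,\cV(y_Q,R)^{-1/2}\,\|g_Q\|_1+C\,R^{-p}\,\|g_Q\|\,.
\end{equation}
The sum $\sum_Q(1+|x-y_Q|/R)^{-2q}$ is bounded, so that $\|\sum_Q\op S_tg_Q\|^2\le C\sum_Q\|\op S_tg_Q\|_{y_Q,R}^2$ by the Cauchy-Schwarz inequality. Hence
\begin{equation}\label{upperV}
\|\op S_th_0\|\le C\,\Bigg(\sum_{Q\in\cQ_R}\frac{\|\one_Q\,h_0\|_1^2}{\cV(y_Q,R)}\Bigg)^{1/2}+C\,R^{-p}\,\|h_0\|\,.
\end{equation}
If $\mu$ is doubling, then $\cV(y_Q,R)\asymp\mu(Q)$ and this is~\eqref{upper}.

Now let $\mu$ be doubling and $h_0\ge0$, so that $0\le\op S_tg_Q\le h(t)$. For $K\ge1$, the conservation of mass and the Cauchy-Schwarz inequality give
\[
\|g_Q\|_1\le\mu\big(B(y_Q,KR)\big)^{1/2}\,\|\one_{B(y_Q,KR)}\,h(t)\|+C\,K^{\nu/2-q}\,\mu(Q)^{1/2}\,\|\op S_tg_Q\|_{y_Q,R}\,.
\]
We insert~\eqref{cube} and fix $K$ so large that $\|g_Q\|_1$ is absorbed by the left hand side. Then
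\[
\mu(Q)^{-1/2}\,\|g_Q\|_1\le C\,\|\one_{B(y_Q,KR)}\,h(t)\|+C\,R^{-p}\,\|g_Q\|\,.
\]
The balls have bounded overlap. Summing the squares and using~\eqref{fast}, we get~\eqref{lower}.

Finally, assume~\eqref{upper}. For any integer $k\ge1$, we have $|\phi|_{kR}\le|\phi|_R$ because the partitions are nested. By~\eqref{slow} at time $k^2R^2-1$, we obtain $\|\phi\|\le C\,|\phi|_R+C\,k^{-p}\,\|\phi\|+k\,R\,\|\nabla\phi\|$. For $k$ large, this is~\eqref{Nash}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay rates for logarithmic potentials}\label{Sec:log}

From now on, $V$ is logarithmic, $n:=d-\gamma\ge0$, and the norms $\|\cdot\|_{y,R}$ are defined with $q=2\,d+|\gamma|+6$. Inequality~\eqref{Nash} is proved in Appendix~\ref{App:A}. Condition~\eqref{vol} holds with
\[
\cV(x,R)=R^d\,(R+|x|)^{-\gamma}\quad\text{and}\quad\nu=d+|\gamma|\,.
\]
Thus~\eqref{upperV} and Proposition~\ref{prop:local} give, for any $p>0$ and $r\ge1$,
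\begin{align}
\|\op S_th_0\|&\le C\,R^{-n/2}\,\big\|(1+|x|/R)^{\gamma/2}\,h_0\big\|_1+C\,R^{-p}\,\|h_0\|\,,&&R=\sqrt{1+t}\,,\label{log1}\\
\|\op S_th_0\|_{0,R}&\le C\,R^{-n/2}\,\|h_0\|_1+C\,(r/R)^{q-1}\,\|h_0\|_{0,r}\,,&&R=\sqrt{r^2+t}\,.\label{log2}
\end{align}
We shall also use the elementary tail estimate
\begin{equation}\label{tail}
\|\one_{|x|>KR}\,h\|+R^{-n/2}\,\|\one_{|x|>KR}\,h\|_1\le C\,K^{-2}\,\|h\|_{0,R}\qquad\forall\,K\ge1\,.
\end{equation}
Let $\mathcal D$ be the set of bounded functions with compact support in $\{x\neq0\}$. By~\eqref{log2},
\begin{equation}\label{nice}
\sup_{t\ge1}\,t^{n/4}\,\|\op S_th_0\|_{0,\sqrt t}<\infty\qquad\forall\,h_0\in\mathcal D\,.
\end{equation}
The set $\mathcal D$ is dense in $\LL^1(\pi)$, and dense for the norm $\|h_0\|+\|\ba x^{k_\star}h_0\|_1$. Once Theorem~\ref{thm:log}~(i) is known, it is therefore enough to prove Theorem~\ref{thm:IA} for $h_0\in\mathcal D$. We write $G(t)=f_\star(t)/\cM$.

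\subsection{Decay for $\gamma<d$ and the moment threshold}

Let $\gamma<d$. Theorem~\ref{thm:log}~(i) follows from~\eqref{log1} with $p=n/2$. For (ii), recall from Appendix~\ref{App:A} that $\mu$ is doubling. The $2^d$ cubes that touch the origin show that $\liminf_{R\to\infty}R^{n/2}\,\op N_R[f_0]>0$, and we apply~\eqref{lower} with $p>n/2$.

We prove (iii) for any $\gamma\in(0,d]$. Choose $t_j\ge j$ with $\eta(t_j)\le4^{-j}$, $j\ge1$. Let $R_j=A\sqrt{t_j}$ and $|y_j|=4\,e^{R_j}$, and let $\varphi_j$ be the positive multiple of $\theta_{R_j}(\cdot-y_j)$ with $\|\varphi_j\|=2^{-j}$. On its support, $e^{-V}\asymp|y_j|^{-\gamma}$. For a large constant $A$, we thus have
\[
\sqrt{t_j}\,\|\nabla\varphi_j\|\le\tfrac12\,\|\varphi_j\|\quad\text{and}\quad\|\ba x^k\varphi_j\|_1\le C\,2^{-j}\,R_j^{d/2}\,|y_j|^{k-\gamma/2}.
\]
Hence $h_0=\sum_j\varphi_j$ has the required moments. By positivity and~\eqref{slow}, $\|h(t_j)\|\ge2^{-j-1}\ge2^{j-1}\,\eta(t_j)$.

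\subsection{Decay in the critical case $\gamma=d$}\label{Sec:critical}

Here $\mu(B_R)\sim|\mathbb S^{d-1}|\log R$, and~\eqref{log1} gives no decay. We use an argument of Nash type in the variable $\log t$.

\begin{lemma}\label{lem:critical}
Let $\gamma=d$ and $\eps\in(0,1/2]$. There is a constant $C_\eps$ such that, if $\|h_0\|+\|\ba x^{d/2}h_0\|_1\le1$ and $t\ge C_\eps$,
\[
\|\op S_th_0\|\le|m|\,\mu\big(B_{t^{(1-\eps)/2}}\big)^{-1/2}+C_\eps\,(\log t)^{-5/9}.
\]
\end{lemma}

\begin{proof}
Let $r=t^{1/4}$ and $g_0=h_0\,\one_{|x|\le r}\,\one_{w\le r}$. We use~\eqref{log1} for $h_0\,\one_{|x|>r}$ and Lemma~\ref{lem:velocity} for $h_0\,\one_{|x|\le r}\,\one_{w>r}$, and find $\|\op S_t(h_0-g_0)\|+\|h_0-g_0\|_1\le C\,t^{-1/8}$. It is therefore enough to prove the estimate for $g(s)=\op S_sg_0$, with $m$ replaced by the mass $m'$ of $g_0$.

Let $T\ge r^2$, $R=\sqrt T$ and $\delta^2=\|g(T)\|^2-\|g(2T)\|^2\le1$. By~\eqref{log2}, $\|g(s)\|_{0,R}\le C$ for $s\in[T,2T]$. By~\eqref{goodtime} and the Hardy-Poincar\'e inequality~\eqref{HP}, there are $s\in[T,2T]$ and $c\in\R$ such that $\|\one_{B_{KR}}\,(g(s)-c)\|\le C\,K\,\delta$ for all $K\ge1$. The same bound holds if $c$ is replaced by the mean of $g(s)$ on $B_{KR}\times\R^d$. By~\eqref{tail}, this mean is $(m'+O(K^{-2}))/\mu(B_{KR})$, and
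\[
\|g(2T)\|\le\|g(s)\|\le|m'|\,\mu(B_R)^{-1/2}+C\,K\,\delta+C\,K^{-2}.
\]
We optimize in $K$. With $a_j=\|g(2^j\,t^{1-\eps})\|$ and $a_\star=|m'|\,\mu(B_{t^{(1-\eps)/2}})^{-1/2}\le C\,(\log t)^{-1/2}$, this gives
\[
a_{j+1}\le a_\star+C\,(a_j^2-a_{j+1}^2)^{1/3}.
\]
Let $J=\lfloor\frac\eps2\log_2t\rfloor$. The sequence $(a_j)$ is nonincreasing, so choosing the smallest of $J$ consecutive differences gives $a_{j+J}\le a_\star+C\,(a_j^2/J)^{1/3}$. With $j=0$ we get $a_J\le C\,J^{-1/3}$. With $j=J$ we then get $\|g(t)\|\le a_{2J}\le a_\star+C\,J^{-5/9}$.
\end{proof}

Lemma~\ref{lem:critical} with $\eps=1/2$ proves Theorem~\ref{thm:log}~(i). Let $F(\xi)=e^{-|\xi|^2/4}$, so that $Z(t)\sim\Theta(t)$ and $Z(t)\,\|G(t)\|^2\to1$. For $h_0\in\mathcal D$, letting $\eps\to0$ shows that $\limsup_{t\to\infty}Z(t)\,\|h(t)\|^2\le m^2$. Splitting the integral at $|x|=K\sqrt t$ and using~\eqref{tail} and~\eqref{nice}, we find
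\[
\big|m-Z\,\ba{h,G}\big|=\Big|\int h\,\big(1-e^{-|x|^2/4t}\big)\,d\pi\Big|\le C\,K^2\,\|h(t)\|+C\,K^{-2}.
\]
Hence $Z\,\ba{h,G}\to m$, and $Z\,\|h-m\,G\|^2=Z\,\|h\|^2-m^2+o(1)$ tends to $0$. Convergence in $\LL^1$ follows from $\|h-m\,G\|_1\le\mu(B_{K\sqrt t})^{1/2}\,\|h-m\,G\|+C\,K^{-2}$. This proves Theorem~\ref{thm:IA} for $\gamma=d$. Applying it to a truncation of a nonnegative $h_0$ gives Theorem~\ref{thm:log}~(ii), and the proof of Theorem~\ref{thm:log} is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parabolic scaling and intermediate asymptotics}\label{Sec:IA}

In this section $n=d-\gamma>0$, and $\gamma>-1$ if $d=1$.

\subsection{The diffusion limit}

Let $\omega=|x|^{-\gamma}$ and let $\|\cdot\|_\omega$ be the norm of $\LL^2(\omega\,dx)$. We denote by $\HH^1_\omega$ the space of all $u\in\HH^1_{\rm loc}(\R^d\setminus\{0\})$ such that $\|u\|_\omega+\|\nabla u\|_\omega<\infty$, and which are continuous at $0$ if $d=1$. The space $C_c^\infty(\R^d)$ is dense in $\HH^1_\omega$. Indeed, let $c_\eps$ be the mean of $u$ on $B_{2\eps}\setminus B_\eps$ if $d\ge2$, and $c_\eps=u(0)$ if $d=1$. Then $\theta_\eps\,(u-c_\eps)\to0$ in $\HH^1_\omega$, by Poincar\'e's inequality on the annulus if $d\ge2$ and by the Cauchy-Schwarz inequality if $d=1$. It remains to truncate and mollify a function that is constant near $0$.

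A \emph{solution} on $(0,T)$ of the macroscopic equation
\begin{equation}\label{macro}
\omega\,\partial_tu=\nabla\cdot(\omega\,\op D\,\nabla u)
\end{equation}
is a function $u\in\LL^2_{\rm loc}((0,T);\HH^1_\omega)$ that satisfies~\eqref{macro} in the sense of distributions on $(0,T)\times\R^d$. By density, test functions in $\HH^1_\omega$ are allowed. Thus $u$ is continuous with values in $\LL^2(\omega\,dx)$ and satisfies the energy identity.

Given $R_k\to\infty$ and solutions $h_k$ of~\eqref{eq:h}, we define
\[
\tilde h_k(t,x,v)=R_k^n\,h_k(R_k^2\,t,R_k\,x,v)\,,\qquad\omega_k(x)=R_k^\gamma\,e^{-V(R_kx)}.
\]
The mass of $h_k$ is $\iint\tilde h_k\,\omega_k\,M\,dx\,dv$. Moreover, $\omega_k\le C\,(\omega+\ba x^{-\gamma})$ and $\omega_k\to\omega$ locally uniformly on $\R^d\setminus\{0\}$.

\begin{lemma}\label{lem:compact}
Let $\alpha\ge0$ and assume that $\limsup_kR_k^{n/2}\,\|h_k(R_k^2\,t)\|_{0,R_k\sqrt t}\le A\,t^{-\frac n4-\frac\alpha2}$ for all $t\in(0,T)$. Then there is a solution $u$ of~\eqref{macro} with
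\begin{equation}\label{class}
\big\|(1+|x|/\sqrt t)^q\,u(t)\big\|_\omega\le A\,t^{-\frac n4-\frac\alpha2}\qquad\forall\,t\in(0,T)
\end{equation}
such that, along a subsequence and for every $t\in(0,T)$,
\[
\sqrt{\omega_k}\,\tilde h_k(t)\to\sqrt\omega\,u(t)\ \text{ in }\LL^2(M\,dx\,dv)\,,\qquad\omega_k\,\tilde h_k(t)\to\omega\,u(t)\ \text{ in }\LL^1(M\,dx\,dv)\,.
\]
\end{lemma}

\begin{proof}
All bounds below are local in $t\in(0,T)$, and we extract subsequences without notice. By~\eqref{energy}, the functions $e_k(t)=\iint\tilde h_k^2\,\omega_k\,M\,dx\,dv$ are nonincreasing and bounded, and $g_k=R_k\,\tilde h_k^\perp$ is bounded in $\LL^2(\omega_k\,M\,dt\,dx\,dv)$. Lemma~\ref{lem:macro}, applied to $h_k$ on consecutive unit intervals, gives functions $\phi_k(t,x)$ such that $R_k\,(\tilde h_k-\phi_k)$ and $\nabla\phi_k$ are bounded in the same space. Identity~\eqref{mass} becomes
\begin{equation}\label{massk}
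\frac d{dt}\iint\tilde h_k\,\varphi\,\omega_k\,M\,dx\,dv=\iint g_k\,v\cdot\nabla\varphi\,\omega_k\,M\,dx\,dv\,.
\end{equation}
By Ascoli's theorem, $\sqrt{\omega_k}\,\Pi\tilde h_k(t)\rightharpoonup\sqrt\omega\,u(t)$ in $\LL^2(dx)$ for every $t$. We also have $\sqrt{\omega_k}\,\nabla\phi_k\rightharpoonup\sqrt\omega\,\nabla u$ and $\sqrt{\omega_k}\,g_k\rightharpoonup\sqrt\omega\,g$, with $\Pi g=0$. If $d=1$, then
\[
|\phi_k(t,x)-\phi_k(t,-x)|^2\le\int_{-|x|}^{|x|}\omega_k^{-1}\,dy\int_\R|\nabla\phi_k|^2\,\omega_k\,dy\,,
\]
whence $\int|u(t,x)-u(t,-x)|^2\,dt\le C\,|x|^{1+\gamma}$ and $u$ has no jump at $0$. Thus $u\in\LL^2_{\rm loc}((0,T);\HH^1_\omega)$ in any dimension.

Away from $x=0$, the rescaled equation is
\[
R_k^{-1}\,\partial_t\tilde h_k+v\cdot\nabla\tilde h_k-(\nabla V)(R_kx)\cdot\nabla_vg_k=\cL g_k\,.
\]
Since $\nabla V$ vanishes at infinity, we get $\cL g=v\cdot\nabla u$, that is, $g=-\,\chi\cdot\nabla u$. Passing to the limit in~\eqref{massk} gives~\eqref{macro}, and~\eqref{class} follows by lower semicontinuity.

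By Helly's theorem, $e_k$ converges pointwise to a nonincreasing function $e$. By Fatou's lemma, for almost every $t$ there is a subsequence along which $R_k\,(\tilde h_k-\phi_k)(t)$ and $\nabla\phi_k(t)$ are bounded in $\LL^2(\omega_k\,M\,dx\,dv)$. Along it, $\sqrt{\omega_k}\,\tilde h_k(t)$ converges strongly: we use Rellich's theorem on annuli,~\eqref{tail} at infinity, and~\eqref{Hardy} with $\rho=R_k$, $r=\eps R_k$ near the origin. Hence $e(t)=\|u(t)\|_\omega^2$ for almost every $t$. As $e$ is monotone and $\|u(t)\|_\omega$ is continuous, equality holds for every $t$. Together with the weak convergence, this gives the strong convergence in $\LL^2$ for every $t$. Convergence in $\LL^1$ then follows from~\eqref{tail}.
\end{proof}

\subsection{Convergence to the profile (proof of Theorem~\ref{thm:IA})}

\begin{lemma}\label{lem:unique}
A solution $z$ of~\eqref{macro} on $(0,\infty)$ that satisfies~\eqref{class} with $\alpha=0$ and $\int z\,\omega\,dx=0$ vanishes identically.
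\end{lemma}

\begin{proof}
Testing~\eqref{macro} with $\varphi\,z/\sqrt{z^2+\eps^2}$, $\varphi\ge0$, shows that $|z|$ is a subsolution. Since $|\nabla\cdot(\omega\,\op D^{\op t}\,\nabla\theta_\rho)|\le C\,\rho^{-2}\,\omega$, we can take $\varphi=\theta_\rho$ and let $\rho\to\infty$. We find that $\ell(t)=\int|z(t)|\,\omega\,dx$ is nonincreasing, and that $|z|$ is a solution if $\ell$ is constant.

By~\eqref{class}, $\ell_0=\lim_{t\to0}\ell(t)$ is finite. Assume that $\ell_0>0$. The functions $z_\lambda(t,x)=\lambda^n\,z(\lambda^2t,\lambda x)$ satisfy the same assumptions as $z$. The compactness argument of Lemma~\ref{lem:compact}, with $\omega_k=\omega$ and $\phi_k=z_{\lambda_k}$, gives a limit $\bar z$ along some sequence $\lambda_k\to0$. It satisfies the same assumptions, and $\int|\bar z(t)|\,\omega\,dx=\ell_0$ for all $t$. Therefore $\bar z_+$ and $\bar z_-$ are nonnegative solutions, each of mass $\ell_0/2$. If $d\ge2$, both are positive on $\R^d\setminus\{0\}$ by the strong maximum principle, which is absurd.

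If $d=1$, the same principle shows that $\bar z$ is positive on one half-line and negative on the other. We test~\eqref{macro} with $\varphi=x\,|x|^\gamma\,\theta_\rho\in\HH^1_\omega$. The function $\omega\,\varphi'$ is constant near $0$, and $|(\omega\,\varphi')'|\le C\,\rho^{\gamma-1}\,\omega$. Letting $\rho\to\infty$, we find that $\int x\,\bar z(t,x)\,dx$ is a nonzero constant. But it is $O(t^{(1+\gamma)/2})$ as $t\to0$ by~\eqref{class}, a contradiction.
\end{proof}

Let $h_0\in\mathcal D$ and $R_k\to\infty$. By~\eqref{nice}, Lemma~\ref{lem:compact} applies to $h_k=h$ with $\alpha=0$ and $T=\infty$, and any limit has mass $m$. Starting from a nonnegative $h_0$ of mass $1$, we obtain a nonnegative solution $u_\star$ of mass $1$ that satisfies~\eqref{class}. By Lemma~\ref{lem:unique}, it is the only solution of mass $1$ that satisfies~\eqref{class} with $\alpha=0$ for some $A$. It is thus invariant under scaling, so $u_\star(t,x)=t^{-n/2}\,F(x/\sqrt t)$. If $\op D$ is symmetric, then $t^{-n/2}\exp(-\,x\cdot\op D^{-1}x/4t)$ solves~\eqref{macro}, which identifies $F$ up to a constant factor.

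For any $h_0\in\mathcal D$, Lemma~\ref{lem:unique} shows that the only possible limit is $m\,u_\star$. Theorem~\ref{thm:IA} is then the conclusion of Lemma~\ref{lem:compact} at time $1$, provided that $\sqrt{\omega_k}\,F\to\sqrt\omega\,F$ in $\LL^2$ and $\omega_k\,F\to\omega\,F$ in $\LL^1$. If $\gamma\ge0$, this follows by dominated convergence. If $\gamma<0$, it follows in the same way because $F$ is bounded. Indeed, the inequality $\|u\|_\omega^{2+4/n}\le C\,\|\nabla u\|_\omega^2\,(\int|u|\,\omega\,dx)^{4/n}$ holds for $\gamma\le0$ by~\cite{CKN}. By Nash's argument~\cite{Nash}, the adjoint semigroup of~\eqref{macro} maps $\LL^1(\omega\,dx)$ to $\LL^2(\omega\,dx)$, so the semigroup maps $\LL^2(\omega\,dx)$ to $\LL^\infty$.\qed

\subsection{The rate of convergence (proof of Theorem~\ref{thm:rate})}

Under the assumptions of Theorem~\ref{thm:rate}, we have $\cL v=-\,v$, $\op D=\op{Id}$, $w\le\ba v$ and $G=Z(t)^{-1}e^{-|x|^2/4t}$. We first show that solutions of zero mass decay faster.

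\begin{lemma}\label{lem:zero}
There are $\alpha>1$ and $C$ such that, if $\int g\,d\pi=0$, $r\ge1$, $t\ge0$ and $R=\sqrt{r^2+t}$,
\[
\|\op S_tg\|_{0,R}\le C\,(r/R)^{\frac n2+\alpha}\,\|g\|_{0,r}\,.
\]
\end{lemma}

\begin{proof}
Let $\alpha_0=0$ and, for $\ell\ge1$, let $\alpha_\ell$ be the positive root of $a\,(a+n-2)=\ell\,(\ell+d-2)$. Since $n<d$, we have $\alpha_1>1$. We fix $\alpha$ with $1<\alpha<\alpha':=\min\{2,\alpha_1\}$.

We claim that a solution $z$ of~\eqref{macro} on $(0,1)$ with zero mass that satisfies~\eqref{class} vanishes. Let $Y$ be a spherical harmonic of degree $\ell$; if $d=1$, this means $Y=1$ for $\ell=0$ and $Y=\mathrm{sign}$ for $\ell=1$. For $\tau>0$, the function
\[
\varphi(t,x)=(\tau-t)^{-\frac n2-\alpha_\ell}\,|x|^{\alpha_\ell}\,Y(x/|x|)\,e^{-|x|^2/4(\tau-t)}
\]
takes values in $\HH^1_\omega$ and solves $\omega\,\partial_t\varphi+\nabla\cdot(\omega\,\nabla\varphi)=0$ for $t<\tau$. The origin does not contribute: the flux through small spheres tends to $0$, except for $d=\ell=1$, where the two fluxes cancel. Hence $\int z\,\varphi\,\omega\,dx$ is constant in $t$. For small $t$ we have $|\varphi(t,x)-\varphi(t,0)|\le C\,|x|^{\alpha'}$. As $z$ has zero mass,~\eqref{class} shows that this constant is $O(t^{(\alpha'-\alpha)/2})$, so it is zero. Thus $\int z(t)\,|x|^{\alpha_\ell}\,Y\,e^{-s|x|^2}\omega\,dx=0$ for all $s>0$ and all $Y$. The injectivity of the Laplace transform proves the claim.

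Suppose that the lemma fails for this $\alpha$. Then there are $g_k$ of zero mass, $r_k$ and $t_k$ such that $E_k(t):=(r_k^2+t)^{\frac n4+\frac\alpha2}\,\|\op S_tg_k\|_{0,(r_k^2+t)^{1/2}}$ satisfies
\[
E_k(t_k)\ge k\,E_k(0)>0\quad\text{and}\quad E_k\le2\,E_k(t_k)\ \text{ on }[0,t_k]\,.
\]
By Lemma~\ref{lem:Gaffney}, $t_k/r_k^2\to\infty$. Let $R_k=\sqrt{t_k}$ and normalize $g_k$ by $E_k(t_k)=R_k^\alpha$. Lemma~\ref{lem:compact} applies to $h_k(t)=\op S_tg_k$ with $T=1$ and $A=2$, and the limit vanishes by the claim. Along a subsequence, $\|h_k(\tau\,t_k)\|_1\to0$ for each $\tau\in(0,1)$. We apply~\eqref{log2} between the times $\tau\,t_k$ and $t_k$, with $r^2=r_k^2+\tau\,t_k$, multiply by $R_k^{n/2}$ and let $k\to\infty$. This gives $1\le C\,\tau^{\frac{q-1}2-\frac n4-\frac\alpha2}$, which is false for small $\tau$.
\end{proof}

Next we measure how far $G$ is from being a solution.

\begin{lemma}\label{lem:consistency}
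If $r\ge1$ and $t\ge r^2$, then $\|\op S_{t-r^2}G(r^2)-G(t)\|_{0,\sqrt t}\le C\,t^{-\frac n4-\frac\kappa2}$.
\end{lemma}

\begin{proof}
Assume first that $t\le4\,r^2$. Let $\op a=0$ if $V=V_1$, and
\[
\op a(x)=\gamma\,x\,\ba x^\gamma\int_0^1\ba{s\,x}^{-\gamma-2}\,s^{d-1}\,ds\quad\text{if }V=V_2\,.
\]
In both cases $e^V\,\nabla\cdot\big(e^{-V}(x-\op a)\big)=n$, $|\op a|\le C\,\ba x^{1-\kappa}$ and $|\nabla\op a|\le C$. With $J=\frac{x-\op a}{2\,t}\,G$, a direct computation gives $(\partial_t+\op T-\cL)(G+v\cdot J)=s_0+s_1$, where
\begin{align*}
s_0&=\partial_tG+e^V\,\nabla\cdot(e^{-V}J)=\frac1{4\,t^2}\,\big(\op a\cdot x-\ba{\op a\cdot x,G}\big)\,G\,,\\
s_1&=v\cdot\Big(\partial_tJ-\frac{\op a}{2\,t}\,G\Big)+(v\otimes v-\op{Id}):\nabla J\,.
\end{align*}
The constant $\ba{\op a\cdot x,G}=\int\op a\cdot x\,G\,d\mu$ is identified from $\int s_0\,d\mu=0$. We have $\Pi s_1=0$ and
\[
r^2\,\|s_0\|_{0,r}+r\,\|s_1\|_{0,r}+\|v\cdot J\|_{0,r}\le C\,r^{-\frac n2-\kappa}.
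\]
Let $g(t)=\op S_{t-r^2}G(r^2)-G(t)-v\cdot J(t)$. By~\eqref{velocity}, $\|w^qg\|\le C\,r^{-n/2}$. With $y=0$ and $R=r$, the function $g$ satisfies~\eqref{Gaffney} with the additional terms $2\,\|\psi\,s_0\|\,\|\psi\,g\|+2\,\|\psi\,s_1\|\,\|\psi\,g^\perp\|$ on the right hand side. Hence
\[
\frac d{dt}\|\psi\,g\|^2\le C\,r^{-2}\,\big(\|\psi\,g\|^2+r^{-n-2\kappa}\big)\,,
\]
and Gr\"onwall's lemma gives the result.

For a general $t$, we split $[r^2,t]$ at the times $r_j^2$, where $r_j=2^j\,r$. The error created on the interval that starts at $r_j^2$ has zero mass. By Lemma~\ref{lem:zero}, it contributes at most $C\,(r_j/\sqrt t)^{\frac n2+\alpha}\,r_j^{-\frac n2-\kappa}$ at time $t$. Since $\alpha>\kappa$, the sum is at most $C\,t^{-\frac n4-\frac\kappa2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We normalize $\|h_0\|+\|\ba x^kh_0\|_1=1$. Since $w^2\,\one_{w^2>\ba x}\in\LL^2(\pi)$, we also have $\|w^2h_0\|_1\le C$. For $y\in\Z^d$ and an integer $j\ge1$, let $g$ be the restriction of $h_0$ to $\{x\in y+[0,1)^d,\ j\le w<j+1\}$, let $m_g$ be its mass, and let $r=\ba y+j^2$. Since $\|g\|_{y,1}\le C\,r^{q/2}\,\|g\|$, Proposition~\ref{prop:local} with center $y$ gives
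\[
\|\op S_{r^2}g-m_g\,G(r^2)\|_{0,r}\le C\,\big(r^{-n/2}\,\|g\|_1+r^{1-q/2}\,\|g\|\big)\,.
\]
If $r^2\le t$, Lemmas~\ref{lem:zero} and~\ref{lem:consistency} then yield
\[
\|\op S_tg-m_g\,G(t)\|\le C\,t^{-\frac n4-\frac\kappa2}\,\big(r\,\|g\|_1+r^{2+(n-q)/2}\,\|g\|\big)\,.
\]
The last factor has a bounded sum over $(y,j)$, because $q\ge n+d+5$. The sum $g'$ of the remaining pieces is supported where $\ba x+w^2\ge c\sqrt t$. On this set, $(1+|x|/\sqrt t)^{\gamma/2}\le C\,t^{-1/2}\,(\ba x^k+w^2)$. By~\eqref{log1}, $\|\op S_tg'\|+\|g'\|_1\,\|G(t)\|\le C\,t^{-\frac n4-\frac12}$. This proves the upper bound.

Let $m\neq0$ and $E(R)=\sup_{R^2\le t\le2R^2}\|h(t)-m\,G(t)\|$. We show that $E(R)\ge c\,R^{-\frac n2-\kappa}$ for large $R$. By Theorem~\ref{thm:IA}, $\ba{h(2R^2)-h(R^2),\theta_R}$ has a nonzero limit. By~\eqref{mass} and $G^\perp=0$, its absolute value is at most $C\,R^{1+n/2}\,E(R)$. This settles the case $\kappa=1$.

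It remains to consider $V=V_2$ and $n<1$. We integrate over $[R^2,2R^2]$ the identity
\[
\frac d{dt}\ba{h,\theta_R+v\cdot\nabla\theta_R}=\ba{h,\,v\otimes v:\nabla^2\theta_R-\nabla V\cdot\nabla\theta_R}
\]
and replace $h$ by $m\,G$. This gives $\big|m\int_{R^2}^{2R^2}\ba{s,\theta_R}\,dt\big|\le C\,R^{n/2}\,E(R)$, where
\[
s=\partial_tG-\Delta G+\nabla V\cdot\nabla G=\frac\gamma{2\,t}\,\Big(\ba x^{-2}-\int_{\R^d}\ba x^{-2}\,G\,d\mu\Big)\,G\,.
\]
The integral is at least $c\,R^{-n}$, whereas $\ba x^{-2}\le R^{-2}$ where $\theta_R\neq1$. Since $s$ has zero mass, $\ba{s,\theta_R}=\int s\,(\theta_R-1)\,d\mu\ge c\,R^{-2-n}$ for large $R$. Hence $E(R)\ge c\,R^{-\frac n2-n}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Hardy and Nash type inequalities for logarithmic potentials}\label{App:A}

Inequalities~\eqref{Hardy} and~\eqref{HP} below are classical. We include their short proofs.

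\begin{lemma}
Let $V$ be logarithmic and $\phi\in\HH^1(\mu)$. If $\gamma<d$, then $\mu$ is doubling and, with $\vartheta=\frac12\min\{1,n\}$ and $0<r\le\rho$,
\begin{equation}\label{Hardy}
\int_{B_r}\phi^2\,d\mu\le C\,\Big(\frac r\rho\Big)^\vartheta\,\Big(\rho^2\,\|\nabla\phi\|^2+\int_{B_{2\rho}\setminus B_\rho}\phi^2\,d\mu\Big)\,.
\end{equation}
If $\gamma=d$, then for some $c\in\R$,
\begin{equation}\label{HP}
\|\ba x^{-1}\,(\phi-c)\|\le C\,\|\nabla\phi\|\,.
\end{equation}
In both cases,~\eqref{Nash} holds.
\end{lemma}

\begin{proof}
Since $W$ is bounded, we may assume that $W=0$. Let $\gamma<d$. The doubling property follows from $\mu(B(x,R))\asymp R^d\,(\delta+R+|x|)^{-\gamma}$, with $\delta=0$ for $V_1$ and $\delta=1$ for $V_2$. Since $d-x\cdot\nabla V\ge2\,\vartheta$, we have $\nabla\cdot(x\,|x|^{-\vartheta}e^{-V})\ge\vartheta\,|x|^{-\vartheta}e^{-V}$. An integration by parts and the Cauchy-Schwarz inequality give
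\[
\int_{\R^d}g^2\,|x|^{-\vartheta}\,d\mu\le\frac4{\vartheta^2}\int_{\R^d}|\nabla g|^2\,|x|^{2-\vartheta}\,d\mu\,.
\]
The choice $g=\theta_\rho\,\phi$ proves~\eqref{Hardy}.

Let $\gamma=d$, $B=B_{\sqrt{d+2}}$ and $g=\phi-c$, where $c$ is the mean of $\phi$ on $B$. From
\[
-\,\nabla\cdot\big(x\,\ba x^{-d-2}\big)=\big(2-(d+2)\,\ba x^{-2}\big)\,\ba x^{-d-2}
\]
we deduce $\|\ba x^{-1}g\|^2\le C\,\|\one_B\,g\|^2+2\,\|\ba x^{-1}g\|\,\|\nabla g\|$. Poincar\'e's inequality on $B$ gives~\eqref{HP}.

Finally, if $Q\in\cQ_R$ does not touch the origin, then $e^{-V}$ is comparable to a constant on $Q$. By Poincar\'e's inequality,
\[
\int_Q\phi^2\,d\mu\le\frac1{\mu(Q)}\,\Big(\int_Q|\phi|\,d\mu\Big)^2+C\,R^2\int_Q|\nabla\phi|^2\,d\mu\,.
\]
The other $2^d$ cubes lie in the closed ball of radius $\sqrt d\,R$. If $\gamma=d$, they satisfy the same inequality with the last integral taken over $\R^d$, by~\eqref{HP}. If $\gamma<d$, we use~\eqref{Hardy} with $r=\rho=\sqrt d\,R$, since the annulus is covered by cubes of the first kind. Summation gives~\eqref{Nash}.
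\end{proof}

\section{The semigroup and the singular potential}\label{App:B}

We justify the facts listed in Section~\ref{Sec:notations}.

\subsection{Scattering operators}
The Hamiltonian flow is defined for all times and almost every initial point, and it preserves $\pi$. For $V=V_1$ and $d\ge2$, this follows from the conservation of the angular momentum $x\wedge v$ and of the energy $H=|v|^2/2+V$: the inequality $\frac{|x\wedge v|^2}{2\,|x|^2}+\gamma\log|x|\le H$ keeps $x$ away from $0$ unless $x\wedge v=0$. Thus $-\,\op T$ generates a group of isometries of $\LL^1(\pi)$ and $\LL^2(\pi)$, and $\cL$ is a bounded perturbation. Positivity follows from the Dyson series. Mass conservation and~\eqref{energy}--\eqref{weighted} follow by differentiation along the characteristics, also in the presence of a source term.

\subsection{The Fokker-Planck operator}
For smooth $V$ with bounded gradient, the properties of $\op S_t$ are classical: $C_c^\infty$ is a core of the generator~\cite[Section~5.2]{HN}, and the Langevin process does not explode. Let $V=V_1$ and $d\ge2$. A \emph{bounded solution} is a function $h\in\LL^\infty(\R^+;\LL^1\cap\LL^\infty(\pi))$, with $\nabla_vh\in\LL^2(\R^+;\LL^2(\pi))$, that solves the Cauchy problem for~\eqref{eq:h} in the sense of distributions on $\{x\neq0\}$. For $h_0\in\LL^1\cap\LL^\infty(\pi)$, such a solution exists, and it is nonnegative if $h_0\ge0$. It is obtained as a weak limit, by truncating $h_0$ and replacing $V$ with $\frac\gamma2\log(\delta^2+|x|^2)$.

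By the commutator lemma of DiPerna and Lions~\cite{DL}, any bounded solution is continuous in time with values in $\LL^2_{\rm loc}(\{x\neq0\})$ and satisfies
\[
(\partial_t+\op T-\cL)\,h^2=-\,2\,|\nabla_vh|^2\quad\text{on }\{x\neq0\}\,.
\]
We test this equation and~\eqref{eq:h} with $\varphi\,\zeta$, where $\varphi\in C_c^\infty(\R^d)$ and $\zeta=\theta(H/k)\,(1-\theta_\eps(x))$. Since $\op TH=0$, we have $\op T\zeta=-\,\theta(H/k)\,v\cdot\nabla\theta_\eps$. On its support, $\cM\le C_k$ and $|v|^2\le C_k\,|\log\eps|$. Therefore
\[
\int\ba v^2\,|\op T\zeta|\,d\pi\le C_k\,\eps^{d-1}\,|\log\eps|^{(d+3)/2}\quad\text{and}\quad|\nabla_v\zeta|\le C\,|v|/k\,.
\]
Letting $\eps\to0$ and then $k\to\infty$, we obtain~\eqref{mass} and
\[
\frac d{dt}\int h^2\,\varphi\,d\pi=-\,2\int|\nabla_vh|^2\,\varphi\,d\pi+2\int h\,\nabla_vh\cdot\nabla\varphi\,d\pi\,.
\]
This identity extends to bounded Lipschitz functions $\varphi$, which gives~\eqref{weighted}. The same proof applies with a source term in $\LL^2(\pi)$ and with $|h|\le C\,\ba v$ in place of boundedness, as needed in Lemma~\ref{lem:consistency}. The choice $\varphi=1$ gives~\eqref{energy} and the uniqueness of bounded solutions. Mass conservation follows from~\eqref{mass} with $\varphi=\theta_\rho$, by splitting the integral at $|v|=\sqrt\rho$ and letting $\rho\to\infty$. Thus $h_0\mapsto h(t)$ extends by density to a positive, mass preserving semigroup of contractions of $\LL^1(\pi)$ and $\LL^2(\pi)$.

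%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
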